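# A short proof of the Nash inequality for fractional powers, with optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendikov and Maheux proved that a Nash inequality for a non-negative self-adjoint operator $A$ implies one for every power $A^\alpha$. We prove this by testing the hypothesis on $(I+tA)^{-1/2}f$, for one explicit $t$, and applying the arithmetic–geometric mean inequality. No differential inequality, iteration or theory of Bernstein functions is needed. The constants obtained are optimal.

## 1. Introduction

Let $(X,\mu)$ be a $\sigma$-finite measure space and let $A$ be a non-negative self-adjoint operator on $L^2(X,\mu)$. We assume throughout that $T_t=e^{-tA}$ satisfies

$$
\|T_th\|_1\le \|h\|_1\qquad (t>0,\ h\in L^1\cap L^2), \tag{C}
$$

and that, for some non-decreasing $B:[0,\infty)\to[0,\infty)$,

$$
\|h\|_2^2\,B(\|h\|_2^2)\le (Ah,h)\qquad (h\in\mathcal D(A),\ \|h\|_1=1). \tag{N}
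$$

**Theorem 1.** *Let $\alpha>0$ and $\theta=\min(\alpha,1)$. Then*

$$
\|f\|_2^2\,\big[B(\theta\|f\|_2^2)\big]^\alpha\le (A^\alpha f,f)\qquad (f\in\mathcal D(A^\alpha),\ \|f\|_1=1).
$$

This contains the main theorem of Bendikov and Maheux [1, Theorem 1.3]. Assuming also that $B$ tends to infinity, they show that there are constants $c,\varepsilon>0$, depending only on $\alpha$, such that

$$
c\,\|f\|_2^2\,\big[B(\varepsilon\|f\|_2^2)\big]^\alpha\le (A^\alpha f,f)\qquad (f\in\mathcal D(A^\alpha),\ \|f\|_1=1), \tag{1}
$$

with $c=\varepsilon=1$ when $\alpha\ge1$.

Their statement is printed without constants, under their convention that it is written "modulo equivalence of functions". The constants appear in their proof, as Schilling and Wang [2] point out. They cannot be dropped: Section 3 shows that (1) with $c=\varepsilon=1$ is false for every $\alpha\in(0,1)$.

### Previous proofs

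For $\alpha\ge1$ the result follows from Jensen's inequality, as in [1]. For $0<\alpha<1$ we know of three proofs.

- **Bendikov and Maheux [1]** integrate a second-order differential inequality along the Poisson semigroup, after perturbing $A$ to $A+\rho I$. This gives $\alpha=1/2$ with $c=\sqrt{1-\varepsilon^2}$. They iterate to reach $\alpha=2^{-n}$ and finish by convexity. Porfido, Rhandi and Tacelli [4] follow the same route for weighted inequalities.

- **Schilling and Wang [2]** convert (N) into a decay estimate for $T_t$ by a nonlinear Gronwall lemma. They insert this into Phillips' formula and estimate the resulting integral against the Lévy measure. They obtain $c=\varepsilon=1/2$, for all Bernstein functions of $A$.

- **Gentil and Maheux [3]** give the simplest earlier proof known to us, which also extends work of F.-Y. Wang [5]. They transform (N) into a super-Poincaré inequality and integrate it to a decay estimate. They then average against the subordinator, differentiate at time zero, and transform back to a Nash inequality. This too treats Bernstein functions. Under regularity assumptions on the rate function, they obtain $c=1-\varepsilon$.

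### What is new

Each of these proofs integrates a differential inequality along a semigroup, and then reaches $A^\alpha$ through a subordinator or its Lévy measure. The proof in Section 2 removes both steps. The first is replaced by the identity

$$
\|u\|_2^2+t\|A^{1/2}u\|_2^2=\|f\|_2^2\qquad\text{for } u=(I+tA)^{-1/2}f,
$$

and the second by the weighted arithmetic–geometric mean (AM–GM) inequality. The only other tools are the spectral theorem and Euler's integral for $\Gamma(1/2)$. As in the earlier proofs, we use Nash's idea [6] of applying (N) to a smoothed function whose $L^1$ norm is controlled.

The same argument gives the optimal constants in (1) (Theorem 2) and extends to all non-decreasing functions of $A$ (Corollary 3). To our knowledge these results are also new. Neither is needed for Theorem 1.

## 2. Proof of Theorem 1

Fix $f\in L^2$ with $\|f\|_1=1$ and put $x=\|f\|_2^2$. Let $\nu$ be the spectral probability measure of $f$ on $[0,\infty)$, so that $(\varphi(A)f,f)=x\int\varphi\,d\nu$.

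**Lemma.** *Let $0<\varepsilon<1$ and suppose that $b=B(\varepsilon x)>0$. Then*

$$
\int\frac{\lambda}{\varepsilon b+(1-\varepsilon)\lambda}\,d\nu(\lambda)\ \ge\ 1. \tag{2}
$$

*Proof.* Define $t>0$ by $\varepsilon(1+tb)=1$. For $r>0$ put

$$
u=(I+tA)^{-1/2}\,T_rf=\int_0^\infty T_{r+ts}f\;\frac{e^{-s}}{\sqrt{\pi s}}\,ds .
$$

The factor $T_r$ serves only to ensure that $u\in\mathcal D(A)$. The second equality is the scalar identity $(1+t\lambda)^{-1/2}=\int_0^\infty e^{-ts\lambda}e^{-s}(\pi s)^{-1/2}\,ds$.

Since $e^{-s}(\pi s)^{-1/2}ds$ is a probability measure, (C) gives $\|u\|_1\le1$. Put $y=\|u\|_2^2>0$. Applying (N) to $u/\|u\|_1$ and using the monotonicity of $B$, we get $yB(y)\le(Au,u)$. Therefore

$$
y\,\big(1+tB(y)\big)\le\big((I+tA)u,u\big)=\|T_rf\|_2^2\le x .
$$

If $y>\varepsilon x$, the left side would exceed $\varepsilon x(1+tb)=x$. So $y\le\varepsilon x$, and letting $r\to0$ gives

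$$
\int\frac{d\nu(\lambda)}{1+t\lambda}\le\varepsilon. \tag{3}
$$

Equivalently, $\int\frac{t\lambda}{1+t\lambda}\,d\nu\ge1-\varepsilon$. Since $t=\frac{1-\varepsilon}{\varepsilon b}$, this is (2). ∎

*Proof of Theorem 1.* Let $0<\alpha<1$. We may assume that $b=B(\alpha x)>0$. By AM–GM, $\alpha b+(1-\alpha)\lambda\ge b^\alpha\lambda^{1-\alpha}$. So (2) with $\varepsilon=\alpha$ gives

$$
1\le\int\frac{\lambda^\alpha}{b^\alpha}\,d\nu(\lambda)=\frac{(A^\alpha f,f)}{x\,[B(\alpha x)]^\alpha}.
$$

If $\alpha\ge1$, then $f\in\mathcal D(A)$, and Jensen's inequality and (N) give

$$
(A^\alpha f,f)=x\int\lambda^\alpha\,d\nu\ \ge\ x\Big(\int\lambda\,d\nu\Big)^\alpha\ \ge\ x\,[B(x)]^\alpha. \qquad ∎
$$

## 3. The constants are optimal

**Theorem 2.** *Let $0<\alpha<1$ and $0<\varepsilon\le1$. The largest $c\ge0$ for which (C) and (N) always imply (1) is*

$$
c(\alpha,\varepsilon)=
\begin{cases}
1, & 0<\varepsilon\le\alpha,\\[4pt]
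\Big(\dfrac{\varepsilon}{\alpha}\Big)^{\alpha}\Big(\dfrac{1-\varepsilon}{1-\alpha}\Big)^{1-\alpha}, & \alpha<\varepsilon\le1 .
\end{cases}
$$

*This constant is unchanged if $(T_t)$ is required to be Markovian and $B$ to tend to infinity.*

By strict AM–GM, $c(\alpha,\varepsilon)<1$ when $\varepsilon>\alpha$. So for $\alpha<1$, neither the outer constant $1$ nor the inner constant $\alpha$ in Theorem 1 can be increased. Moreover $c(\alpha,1)=0$, so some dilation inside $B$ is unavoidable.

*Proof.* We first show that (1) holds with $c=c(\alpha,\varepsilon)$. For $\varepsilon\le\alpha$ this follows from Theorem 1 and the monotonicity of $B$. For $\varepsilon=1$ it is trivial. For $\alpha<\varepsilon<1$ we may assume $b=B(\varepsilon x)>0$, and we insert into (2) the AM–GM inequality

$$
\varepsilon b+(1-\varepsilon)\lambda
=\alpha\cdot\frac{\varepsilon b}{\alpha}+(1-\alpha)\cdot\frac{(1-\varepsilon)\lambda}{1-\alpha}
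\ \ge\ c(\alpha,\varepsilon)\,b^\alpha\lambda^{1-\alpha}.
$$

For optimality, let $0<p<\varepsilon$ and take $X=\{0,1\}$, with $\mu(\{0\})=p$ and $\mu(\{1\})=1-p$. Let

$$
Ah=h-\int h\,d\mu .
$$

This is an orthogonal projection, so $A^\alpha=A$. The semigroup $T_th=e^{-t}h+(1-e^{-t})\int h\,d\mu$ is Markovian and satisfies (C).

Put $M=1/\min(p,1-p)$. If $\|h\|_1=1$, then $1\le\|h\|_2^2\le M$ and

$$
(Ah,h)=\|h\|_2^2-\Big|\int h\,d\mu\Big|^2\ge\|h\|_2^2-1 .
$$

Hence (N) holds with

$$
B(y)=(1-1/y)_++(y-M)_+,\qquad B(0)=0,
$$

which is non-decreasing and tends to infinity.

Now take $f=p^{-1}\mathbf 1_{\{0\}}$. Then

$$
\|f\|_1=1,\qquad \|f\|_2^2=\frac1p,\qquad (A^\alpha f,f)=\frac{1-p}{p},\qquad B(\varepsilon\|f\|_2^2)=1-\frac p\varepsilon .
$$

So (1) forces

$$
c\le\frac{1-p}{(1-p/\varepsilon)^\alpha}\qquad\text{for all } p\in(0,\varepsilon).
$$

If $\varepsilon\le\alpha$, let $p\to0$ to get $c\le1$. If $\varepsilon=1$, let $p\to1$ to get $c=0$. If $\alpha<\varepsilon<1$, take $p=\frac{\varepsilon-\alpha}{1-\alpha}$. Then

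$$
1-p=\frac{1-\varepsilon}{1-\alpha},\qquad 1-\frac p\varepsilon=\frac\alpha\varepsilon\cdot\frac{1-\varepsilon}{1-\alpha},
$$

and the bound reads $c\le c(\alpha,\varepsilon)$. ∎

In particular, for $p=1/2$ the inequality (1) with $c=\varepsilon=1$ would read $2^{1-\alpha}\le1$, which fails for every $\alpha<1$.

## 4. Other functions of $A$

Part (a) below recovers the inequality of Schilling and Wang [2, Theorem 1] with the same constants, and requires only concavity in place of the Bernstein property. Part (b) requires only monotonicity.

**Corollary 3.** *Let $g:[0,\infty)\to[0,\infty)$ be non-decreasing. Let $f\in\mathcal D(g(A))$ with $\|f\|_1=1$, and put $x=\|f\|_2^2$.*

*(a) If $g$ is concave, then*

$$
\tfrac x2\;g\big(B(\tfrac x2)\big)\le(g(A)f,f).
$$

*(b) In general, for all $\varepsilon,\delta\in(0,1)$,*

$$
(1-\varepsilon)(1-\delta)\,x\;g\big(\delta B(\varepsilon x)\big)\le(g(A)f,f).
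$$

*Proof.* Put $b=B(\varepsilon x)$, with $\varepsilon=1/2$ in (a). If $b=0$, both claims follow from $g\ge g(0)\ge0$. So assume $b>0$.

(a) Since $g$ is non-negative, concave and non-decreasing,

$$
g(\lambda)\ge g(b)\min(1,\lambda/b)\ge g(b)\,\frac{\lambda}{b+\lambda}.
$$

By (2), the $\nu$-integral of the right side is at least $g(b)/2$.

(b) By (3) and Markov's inequality,

$$
\nu([0,\delta b])\le\varepsilon(1+t\delta b)=\varepsilon+\delta(1-\varepsilon).
$$

So $(\delta b,\infty)$ has $\nu$-measure at least $(1-\varepsilon)(1-\delta)$, and $g\ge g(\delta b)$ on this set. ∎
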